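\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Partially hyperbolic sets with positive volume]{Partially
hyperbolic sets with positive volume: a proof without density bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zhang proved that a partially hyperbolic set $\Lambda$ of a $C^r$
diffeomorphism, $r>1$, contains the global stable manifolds over the
$\alpha$-limit set of its dynamical density points. We give a short
proof of this theorem and of its almost everywhere form. It uses the
stable manifold theorem, change of variables and Fubini's theorem. It
needs no density theorem, no covering lemma, no absolute continuity of
laminations and no H\"older continuity of invariant bundles.

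As applications we obtain brief proofs that a strongly partially
hyperbolic support of an $acip$ is bi-saturated, and that every $acip$
of an essentially accessible map is weakly ergodic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold with volume
$m$, and $f\in\mathrm{Diff}^r(M)$ with $r>1$. We call a compact
invariant set $\Lambda$ {\it partially hyperbolic} if it carries a
continuous invariant splitting $E^s\oplus E^c\oplus E^u$, with
$E^s\neq0$, such that in a suitable metric
\begin{equation}\label{ph}
\|Tf(v^s)\|<\|Tf(v^c)\|<\|Tf(v^u)\|,\qquad
\|Tf(v^s)\|<1<\|Tf(v^u)\|
\end{equation}
for all unit vectors $v^*\in E^*_x$ and all $x\in\Lambda$. It is {\it
strongly} partially hyperbolic if $E^u\ne0$ as well. We write $W^s(x)$
and $W^u(x)$ for the global leaves tangent to $E^s$ and $E^u$, and
$m_s$ for the volume on stable leaves.

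Let $W^s(x,\delta_0)$ be the local stable manifold of a small fixed
size $\delta_0$. Following Xia \cite{X}, put
\[
B^s_n(x)=f^nW^s(f^{-n}x,\delta_0),\qquad
\eta_n(x)=\frac{m_s(B^s_n(x)\setminus\Lambda)}{m_s(B^s_n(x))}.
\]
The set of {\it density points} is
$\Lambda^d=\{x\in\Lambda:\eta_n(x)\to0\}$. For $X\subset\Lambda$, let
$\alpha(X)$ and $\omega(X)$ be the closures of the unions of the
$\alpha$-limit sets and of the $\omega$-limit sets of the points of
$X$. The main theorem of Zhang \cite{Z} is the following.

\medskip
\noindent\textbf{Theorem A.} {\it Let $\Lambda$ be a partially
hyperbolic set with positive volume. Then $W^s(p)\subset\Lambda$ for
every $p\in\alpha(\Lambda^d)$. If $\Lambda$ is strongly partially
hyperbolic, then also $W^u(p)\subset\Lambda$ for every
$p\in\omega(\Lambda^d)$.}
\medskip

The second assertion is the first one for $f^{-1}$, so density is there
taken along unstable leaves (see Remark \ref{unstable}). Positive
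volume serves to guarantee that there are points to which the
conclusion applies. The applications rest on this, in the following
form.

\medskip
\noindent\textbf{Theorem A$'$.} {\it Let $\Lambda$ be a partially
hyperbolic set. There is a set $\Lambda^*$ with
$\Lambda^d\subset\Lambda^*\subset\Lambda$ and
$m(\Lambda\setminus\Lambda^*)=0$ such that $W^s(p)\subset\Lambda$ for
every $p\in\alpha(\Lambda^*)$.}
\medskip

In \cite{Z} these statements come from two results of \cite{X}. One is
a distortion lemma, based on the H\"older continuity of the Jacobian
along stable leaves. The other is that $m(\Lambda\setminus\Lambda^d)=0$.
Its proof checks scaling and engulfing for the sets $B_n^s(x)$, applies
the density theorem of Pugh and Shub \cite{PS} in each leaf, and
concludes by absolute continuity of the stable lamination.

Several other results are close to these. Bowen \cite{B} built a $C^1$
horseshoe of positive volume, so some regularity is necessary. Volume
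preserving maps with a hyperbolic set of positive volume were treated
in \cite{BV,X}. Alves and Pinheiro \cite{AP} found a local stable disk
in every partially hyperbolic set of positive volume. They avoid
absolute continuity by using disks tangent to a cone field, and they
control the iterates of these disks by the curvature estimates of
\cite{ABV}. Crovisier, Yang and Zhang \cite[Theorem 2.18]{CYZ} proved
a density theorem on such disks by a Vitali argument. Minkov and
Okunev \cite{MO} showed that for a partially hyperbolic $C^2$
diffeomorphism almost every $\omega$-limit set is a union of unstable
leaves.

Our proof rests on two observations. First, in charts centered along
an orbit of $\Lambda$ the linear part of the map is block diagonal. If
volume on a graph over $E^s$ is measured in the $E^s$-coordinate, the
slope of the graph enters the Jacobian only through the nonlinear
remainder. Hence {\it all} graphs of slope at most one have bounded
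distortion, and their tangent spaces need not be followed. Second, the
distance to $\Lambda$ is summable along a stable leaf under iteration.
Let $h(p)$ be the integral of this distance over a local stable
manifold of $p$. Then $h$ is continuous, and we shall see that
\begin{equation}\label{two}
h(f^{-n}x)\le C\eta_n(x)\qquad\text{and}\qquad
\sum_{n\ge0}\int_\Lambda h(f^{-n}x)\,dm(x)<\infty .
\end{equation}
The first inequality gives Theorem A. The second gives Theorem A$'$
and takes the place of the whole theory of density bases. In
particular we neither use nor reprove that
$m(\Lambda\setminus\Lambda^d)=0$.

Two ideas are borrowed. Transporting density by bounded distortion and
then passing to a limit leaf is the scheme of \cite{X,Z}, and the
first inequality in \eqref{two} is a form of \cite[Lemma 3.1]{Z}. The
use of a smooth foliation and Fubini's theorem in place of the stable
lamination is taken from \cite{AP}. The first observation above may be
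folklore. We know no reference for the second inequality in
\eqref{two}.

An {\it acip} is an invariant probability measure $\mu\ll m$. A set is
{\it bi-saturated} if it contains the stable and unstable leaves of
all its points. The next three results are also due to Zhang, and we
keep the lettering of \cite{Z}.

\medskip
\noindent\textbf{Corollary B.} {\it If the support of an $acip$ is
strongly partially hyperbolic, then it is bi-saturated.}

\medskip
\noindent\textbf{Theorem C.} {\it If a hyperbolic set $\Lambda$ has
positive measure for some $acip$, then $\Lambda=M$ and $f$ is a
transitive Anosov diffeomorphism.}
\medskip

When $M$ itself is strongly partially hyperbolic, $f$ is {\it
essentially accessible} if each measurable bi-saturated set is null or
conull for $m$.

\medskip
\noindent\textbf{Theorem D.} {\it Let $f$ be strongly partially
hyperbolic and essentially accessible, and let $\mu$ be an $acip$.
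Then $\mu$-almost every orbit is dense in $M$. Moreover
$\mathrm{supp}(\mu)=M$ and $f$ is transitive.}
\medskip

We derive Theorem D directly from Corollary B, without the essential
saturation and holonomy arguments of \cite{Z}. The results of \cite{Z}
on center bunched maps are not discussed here.

\section{Plaques and distortion for partially hyperbolic sets}

Let $\Lambda$ be partially hyperbolic. Write $g=f^{-1}$, $x_n=g^nx$,
$E=E^s$ and $F=E^c\oplus E^u$, and let $\pi$ be the projection to $E$
along $F$. On $T_pM$, $p\in\Lambda$, we use the norm
$|v|=\max(\|v^s\|,\|v^c\|,\|v^u\|)$, and we fix $L\ge1$ with
$L^{-1}|v|\le\|v\|\le L|v|$. Let $E_p(t)$ be the closed ball of radius
$t$ in $E_p$. The letter $C$ stands for positive constants independent
of points, plaques and times, and $a\asymp b$ means
$C^{-1}b\le a\le Cb$.

We identify a neighborhood of $p\in\Lambda$ with a neighborhood of $0$
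in $T_pM$ by $\exp_p$. In these charts $g$ becomes
\begin{equation}\label{chart}
g_p=(A_p\oplus B_p)+R_p,\qquad R_p(0)=0,\qquad
\|DR_p(v)\|\le C|v|^\theta,
\end{equation}
where $A_p=Tg|E_p$, $B_p=Tg|F_p$ and $\theta=\min(r-1,1)$. Put
$a_p=\|A_p^{-1}\|^{-1}$ and $b_p=\|B_p\|$. By \eqref{ph} we have
$\max(1,b_p)<a_p$. So by compactness there are $\epsilon>0$ and
$\lambda\in(0,1)$ with
\begin{equation}\label{rates}
\max(1,\,b_p+2\epsilon)\le\lambda(a_p-\epsilon)
\qquad\text{for all }p\in\Lambda .
\end{equation}
Fix $\delta>0$, much smaller than the injectivity radius, such that
$\|DR_p(v)\|\le\epsilon$ for $|v|\le\delta$.

A {\it plaque} at $p$ is a $C^1$ map $P(\xi)=(\xi,\gamma(\xi))$ from
$E_p(\delta)$ to $E_p\oplus F_p$ with $\gamma(0)=0$ and
$\|D\gamma\|\le1$. We use the same letter for the disk in $M$ that it
parametrizes. For two plaques at $p$ let
\[
\|P-P'\|_*=\sup_{\xi\ne0}\frac{|P(\xi)-P'(\xi)|}{|\xi|}\le2 .
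\]
The first lemma is Hadamard's classical graph transform, and we recall
its proof for completeness.

\begin{lemma}\label{graph}
Let $P$ be a plaque at $p$. The map $T=\pi\circ g_p\circ P$ expands
distances by at least $\lambda^{-1}$, and its image contains
$E_{gp}(\delta)$. The part of $g(P)$ lying over $E_{gp}(\delta)$ is a
plaque $\Gamma P=g_p\circ P\circ T^{-1}$ at $gp$. For any other plaque
$P'$ at $p$ we have $\|\Gamma P-\Gamma P'\|_*\le\lambda\|P-P'\|_*$.
\end{lemma}

\begin{proof}
By \eqref{chart}, the $E$-component of $g_pP(\xi)-g_pP(\xi')$ has norm
at least $(a_p-\epsilon)|\xi-\xi'|$, and its $F$-component has norm at
most $(b_p+\epsilon)|\xi-\xi'|$. By \eqref{rates}, $T$ expands as
claimed and $g(P)$ is a graph of slope at most $1$. If
$\zeta\in E_{gp}(\delta)$, then
$\xi\mapsto A_p^{-1}(\zeta-\pi R_pP(\xi))$ is a contraction of
$E_p(\delta)$ into itself, because $1+\epsilon<a_p$. Its fixed point
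solves $T\xi=\zeta$.

For this $\xi$ let $t=|P(\xi)-P'(\xi)|$. The points
$\Gamma P(\zeta)=g_pP(\xi)$ and $g_pP'(\xi)$ differ by at most
$\epsilon t$ in $E$ and by at most $(b_p+\epsilon)t$ in $F$. Since
$g(P')$ has slope at most $1$, we get
$|\Gamma P(\zeta)-\Gamma P'(\zeta)|\le(b_p+2\epsilon)t$. Now divide by
$|\zeta|\ge(a_p-\epsilon)|\xi|$.
\end{proof}

We use the stable manifold theorem \cite{HPS} in its $C^1$ form. For
$\delta$ small, the local stable manifolds are plaques $W_p$,
$p\in\Lambda$. They depend continuously on $p$ and satisfy
$\Gamma W_p=W_{gp}$. Moreover, for every $0<t\le\delta$,
\begin{equation}\label{global}
W^s(p)=\bigcup_{n\ge0}g^n\,W_{f^np}\big(E_{f^np}(t)\big).
\end{equation}

\begin{lemma}\label{dist}
Let $P$ be a plaque at $x\in\Lambda$ and let $n\ge0$. The embedding
$\psi_n=f^n\circ\Gamma^nP$ of $E_{x_n}(\delta)$ into the disk $P$
satisfies
\begin{enumerate}
\item $d(g^j\psi_n(\xi),x_j)\le L\lambda^{n-j}|\xi|$ for
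$0\le j\le n$;
\item $\mathrm{Jac}\,\psi_n(\xi)\asymp J_n(x)$, where
$J_n(x)=\prod_{j=0}^{n-1}|\det A_{x_j}|^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_j=\Gamma^jP$ and $T_j=\pi\circ g_{x_j}\circ P_j$. Put
$\xi_n=\xi$ and $\xi_j=T_j^{-1}\xi_{j+1}$. Then
$g^j\psi_n(\xi)=P_j(\xi_j)$ and
$|P_j(\xi_j)|=|\xi_j|\le\lambda^{n-j}|\xi|$, which gives (1).

The linear part of $g_{x_j}$ is block diagonal, so
$T_j=A_{x_j}+\pi\circ R_{x_j}\circ P_j$. As $\|DP_j\|=1$,
\[
\|A_{x_j}^{-1}DT_j(\xi_j)-\mathrm{Id}\|\le
\min\Big(C\lambda^{\theta(n-j)},\frac{\epsilon}{1+\epsilon}\Big).
\]
Thus $\log|\det DT_j(\xi_j)|$ is within $C\lambda^{\theta(n-j)}$ of
$\log|\det A_{x_j}|$, and these errors have a bounded sum. Since
$\psi_n=P\circ T_0^{-1}\circ\dots\circ T_{n-1}^{-1}$ and
$\mathrm{Jac}\,P\asymp1$, we obtain (2).
\end{proof}

\section{Stable manifolds inside partially hyperbolic sets}

As in \cite{Z}, the size $\delta_0$ is small, so that
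$W^s(p,\delta_0)\subset W_p$ for all $p\in\Lambda$. Fix
$0<\rho\le\delta/(2L^2)$ with $W_p(E_p(\rho))\subset W^s(p,\delta_0)$
for all $p\in\Lambda$. Define
\[
u(y)=d(y,\Lambda),\qquad h(p)=\int_{E_p(\rho)}u(W_p(\xi))\,d\xi .
\]
The function $h$ is continuous on $\Lambda$, and $h(p)=0$ exactly when
$W_p(E_p(\rho))\subset\Lambda$. Hence, by \eqref{global},
\begin{equation}\label{zero}
h=0\text{ on an invariant set }K\subset\Lambda
\quad\Longrightarrow\quad W^s(p)\subset\Lambda\text{ for all }p\in K .
\end{equation}

\begin{proof}[Proof of Theorem A]
Let $x\in\Lambda$ and apply Lemma \ref{dist} to $P=W_x$. Then
$\psi_n=f^n\circ W_{x_n}$, so
$\psi_n(E_{x_n}(\rho))\subset B^s_n(x)\subset\psi_n(E_{x_n}(\delta))$.
In particular $m_s(B^s_n(x))\le CJ_n(x)$. The function $u$ is bounded,
and $u(W_{x_n}(\xi))=0$ whenever $\psi_n(\xi)\in\Lambda$. Therefore
\[
h(x_n)\le C\,\mathrm{Leb}\{\xi\in E_{x_n}(\rho):\psi_n(\xi)\notin\Lambda\}
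\le C\,\frac{m_s(B^s_n(x)\setminus\Lambda)}{J_n(x)}\le C\eta_n(x).
\]
For $x\in\Lambda^d$ this tends to zero. So the continuous function $h$
vanishes on the invariant set $\alpha(\Lambda^d)$, and \eqref{zero}
applies. For the unstable leaves, replace $f$ by $f^{-1}$.
\end{proof}

We turn to the second inequality in \eqref{two}.

\begin{theorem}\label{sum}
For every partially hyperbolic set $\Lambda$,
\[
\sum_{n\ge0}\int_\Lambda h(g^nx)\,dm(x)<\infty .
\]
\end{theorem}

\begin{proof}
Foliate a neighborhood of $p\in\Lambda$ by the parallel disks
$D=\exp_p(E_p(2\delta)\times\{w\})$, with $w\in F_p$ small. By
continuity of the splitting, $p$ has a compact neighborhood $V$ in
$\Lambda$ with the following property: in the chart at any $x\in V$,
the disk $D$ through $x$ is a graph whose part over $E_x(\delta)$ is a
plaque $P_x$. Finitely many sets $V$ cover $\Lambda$. By Fubini's
theorem it suffices to bound $\sum_n\int_Xh(g^nx)\,dm_D(x)$ uniformly
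in $D$, where $X=D\cap V$ and $m_D$ is the volume on $D$.

Let $Q_n$ be the compact set of pairs $(x,y)\in X\times D$ such that
\begin{equation}\label{pairs}
d(g^jx,g^jy)\le L\rho\lambda^{n-j}\qquad\text{for }0\le j\le n .
\end{equation}
Write $X_n(y)=\{x:(x,y)\in Q_n\}$ and
$Y_n=\{y:X_n(y)\ne\emptyset\}$.

{\it Step 1.} Let $x\in X$. By Lemma \ref{graph},
$\|\Gamma^nP_x-W_{x_n}\|_*\le2\lambda^n$. Since $u$ is Lipschitz,
replacing $W_{x_n}$ by $\Gamma^nP_x$ in the integral $h(x_n)$ changes
it by at most $C\lambda^n$. The substitution $y=\psi_n(\xi)$ of Lemma
\ref{dist}, with $P=P_x$, then gives
\begin{equation}\label{one}
h(g^nx)\le C\lambda^n+\frac{C}{J_n(x)}
\int_{\{y:(x,y)\in Q_n\}}u(g^ny)\,dm_D(y).
\end{equation}

{\it Step 2.} Let $x,x'\in X_n(y)$. For $0\le j\le n$ we have
$d(g^jx,g^jx')\le2L\rho\le\delta/L$, so $g^jx'$ has norm at most
$\delta$ in the chart at $x_j$. Thus $x'\in P_x$. Since
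$\Gamma^{j+1}P_x$ is the whole part of $g(\Gamma^jP_x)$ over
$E_{x_{j+1}}(\delta)$, induction gives $g^nx'\in\Gamma^nP_x$. So
$X_n(y)$ lies in the image of $\psi_n$, and
$m_D(X_n(y))\le CJ_n(x)$ by Lemma \ref{dist}. This holds for {\it
every} $x\in X_n(y)$, whence
\[
\int_{X_n(y)}\frac{dm_D(x)}{J_n(x)}\le C .
\]
Integrating \eqref{one} over $X$ and exchanging the integrals, we find
\begin{equation}\label{swap}
\int_Xh(g^nx)\,dm_D(x)\le C\lambda^n+C\int_{Y_n}u(g^ny)\,dm_D(y).
\end{equation}

{\it Step 3.} If $y\in Y_N$, then \eqref{pairs} gives
$u(g^ny)\le L\rho\lambda^{N-n}$ for all $n\le N$. Hence
$\sum_{n\le N}u(g^ny)\le L\rho/(1-\lambda)$. As $N$ is any time with
$y\in Y_N$, it follows that
\[
\sum_{n\ge0}\mathbf 1_{Y_n}(y)\,u(g^ny)\le\frac{L\rho}{1-\lambda}
\qquad\text{for every }y\in D .
\]
Summing \eqref{swap} over $n$ now gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
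Let $\Lambda^*=\{x\in\Lambda:h(g^nx)\to0\}$. This set contains
$\Lambda^d$ by the proof of Theorem A, and it has full volume in
$\Lambda$ by Theorem \ref{sum}. Since $h$ vanishes on
$\alpha(\Lambda^*)$, we conclude by \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $\Lambda$ be the support of the $acip$ $\mu$. We have
$h\circ g^n\to0$ almost everywhere for $m|_\Lambda$, and so for $\mu$.
By invariance and bounded convergence,
$\int h\,d\mu=\int h\circ g^n\,d\mu\to0$. Thus $h=0$ on $\Lambda$.
Apply \eqref{zero}, and repeat the argument for $f^{-1}$.
\end{proof}

\begin{remark}\label{unstable}
The second assertion of Theorem A does require density along unstable
leaves. Consider $f(x,t)=(f_t(x),t)$ on $\mathbb T^2\times S^1$. Let
$f_t$ be a fixed Anosov automorphism for $t$ near a closed interval
$I$. For $t$ near some $t_0\notin I$, let it be a fixed
derived-from-Anosov map with a one-dimensional hyperbolic repeller
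$R$. The set $\Lambda=(\mathbb T^2\times I)\cup(R\times\{t_0\})$ is
strongly partially hyperbolic and has positive volume. All points of
$R\times\{t_0\}$ are stable density points, but their unstable leaves
are not contained in $\Lambda$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{sum} applies unchanged to a nonempty compact
set $K\subset\Lambda$ with $gK\subset K$, if we take $u=d(\cdot,K)$
and integrate over $K$. Use this for the sets
$K_U=\{x\in\Lambda:g^nx\notin U\text{ for all }n\ge0\}$, with $U$ in a
countable basis of open sets. For almost every $x\in\Lambda$ we get
that, if some $g^Nx$ lies in $K_U$, then $W_p(E_p(\rho))$ misses $U$
for all $p\in\alpha(x)$. Each point outside $\alpha(x)$ lies in such a
set $U$. So $\alpha(x)$ is a union of stable leaves. For $\Lambda=M$,
after reversing time, this recovers the theorem of \cite{MO} on closed
manifolds.
\end{remark}

\section{Support of $acip$: hyperbolic and partially hyperbolic cases}

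If $\mu$ is an $acip$ and $K$ is a compact invariant set with
$\mu(K)>0$, then the normalized restriction $\mu_K$ of $\mu$ to $K$ is
again an $acip$. Its support lies in $K$ and has positive volume. Both
remaining theorems follow by applying Corollary B to such a
restriction. For Theorem C we argue as in \cite{X,Z}.

\begin{proof}[Proof of Theorem C]
The hyperbolic set $K=\mathrm{supp}(\mu_\Lambda)$ is bi-saturated by
Corollary B. For $p\in K$, the local stable manifolds through the
points of a small local unstable manifold of $p$ therefore lie in $K$.
They vary continuously and, by expansiveness, are pairwise disjoint.
By invariance of domain they fill a neighborhood of $p$. So $K$ is
open and closed, and $K=\Lambda=M$. Since $\mu_\Lambda$ has full
support, every point is nonwandering. The spectral decomposition
theorem \cite{B1} and the connectedness of $M$ give transitivity.
\end{proof}

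\begin{proof}[Proof of Theorem D]
Let $U$ be a nonempty open set and let
$K=M\setminus\bigcup_{n\in\mathbb Z}f^nU$. Suppose that $\mu(K)>0$.
Then $\mathrm{supp}(\mu_K)$ has positive volume and is bi-saturated by
Corollary B, so it has full volume. This is impossible, because it is
disjoint from $U$. Hence $\mu$-almost every orbit meets $U$, and
$\mu(U)>0$ by invariance. Letting $U$ run through a countable basis
proves all three assertions.
\end{proof}

\end{document}
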